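\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Gnp}{\mathbb{G}_{n,p}}
\newcommand{\pto}{\overset{\mathrm{p}}{\to}}
\newcommand{\xx}{\mathbf{x}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Maximum tree extension counts: short proofs]{Maximum tree extension counts in random graphs:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo, Griffiths, \v{S}ileikis and Warnke proved that, for $p(1-p)n\gg\log n$, the largest number of copies of a fixed tree rooted at a vertex of $\Gnp$ exceeds the mean by about $\sqrt{2\log n}$ standard deviations. We give a short and self-contained proof of this theorem in its full range. It consists of a deterministic leaf-removal lemma and a bound on the degrees within a neighborhood, which follows from Bernstein's inequality. Independently, we give a short proof of their second main result, on spherically symmetric trees when $1\ll pn\ll\log n$.
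\end{abstract}

\maketitle

\section{Introduction}

The basic example of an extreme value in the binomial random graph $\Gnp$ is its maximum degree $\Delta$. Put $q:=1-p$. When $pqn\gg\log n$, the maximum degree behaves to first order like the largest of $n$ independent Gaussians: it lies about $\sqrt{2\log n}$ standard deviations above the mean degree \cite{Iv,B80,Bol}. Ara\'ujo, Griffiths, \v{S}ileikis and Warnke \cite{AGSW} extended this from edges to arbitrary rooted trees. The purpose of this paper is to give a simpler proof of their theorem.

Let $T$ be a fixed rooted tree with $e=e_T\ge1$ edges. A \emph{$T$-extension} of a vertex $v$ in a graph $G$ is an injective homomorphism from $T$ to $G$ that sends the root to $v$. We denote the number of these by $X_v=X_{T,v}$. For $G=\Gnp$, with vertex set $[n]$, let
\[
\mu_T:=\E X_v,\qquad \sigma_T^2:=\Var X_v,\qquad M_n:=\max_{v\in[n]}X_v .
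\]
Throughout, $d(v)$ and $N(v)$ are the degree and the neighborhood of $v$, and
\[
\lambda:=pn,\qquad s:=\sqrt{pqn}
\]
are, asymptotically, the mean and the standard deviation of a degree.

\subsection{How far is \texorpdfstring{$M_n$}{Mn} from the mean?}
The theorem in question is \cite[Theorem~1]{AGSW}.

\begin{theorem}[General trees, dense case]\label{thm:dense}
Let $T$ be a fixed rooted tree whose root has degree $a$, and suppose that $pqn\gg\log n$. Then $\sigma_T^2\sim a^2\mu_T^2q/(pn)$ and
\[
\frac{M_n-\mu_T}{\sigma_T\sqrt{2\log n}}\pto 1 .
\]
\end{theorem}

We deduce it from the following estimate. Its error term has the order of one standard deviation $\sigma_T$, and so is negligible in Theorem~\ref{thm:dense}.

\begin{proposition}\label{prop:key}
In the setting of Theorem~\ref{thm:dense}, there is a constant $C=C(T)$ such that whp
\[
\max_{v\in[n]}\bigl|X_v-d(v)^a\lambda^{e-a}\bigr|\le C\lambda^{e-1}s .
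\]
\end{proposition}

The proof needs no concentration inequality for tree counts. By removing leaves one at a time, we bound the error deterministically, for every tree, in terms of the single quantity
\begin{equation}\label{eq:W}
W:=\max_{w\in[n]}\sum_{u\in N(w)}|d(u)-\lambda| .
\end{equation}
Once $N(w)$ and the signs of the summands are fixed, the sum in \eqref{eq:W} is linear in the edge indicators. Bernstein's inequality then gives $W=O(\lambda s)$.

\subsection{What happens in sparser graphs?}\label{ss:sparse}
The second main result of \cite{AGSW} concerns the tree $T_{a,b}$ in which the root has $a$ children, each with $b$ children of its own. For $1\ll\lambda\ll\log n$ put
\[
\ell:=\log\frac{\log n}{\lambda},\qquad D:=\frac{\log n}{\ell},\qquad A:=D\lambda^b,\qquad B:=D^b .
\]
For a finite sequence $\xx=(x_0,\dots,x_k)$ of nonnegative reals, let
\[
f_m(\xx):=\sum_{\text{distinct }i_1,\dots,i_m\in[k]}\ \prod_{j=1}^m x_{i_j}^b,
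\qquad
F(\xx):=\sum_{m=0}^a\binom am (x_0A)^{a-m}B^m f_m(\xx),
\]
where $f_0:=1$. Let $\Lambda$ be the set of such sequences, of any length, with sum at most~$1$.

\begin{theorem}[Spherically symmetric trees, sparse case]\label{thm:sparse}
Let $T=T_{a,b}$ with $a\ge1$ and $b\ge2$ fixed, and suppose that $1\ll\lambda\ll\log n$. Then $M_n/\alpha_n\pto1$, where $\alpha_n:=\sup_\Lambda F$. In particular, with $\lambda_0:=(\log n/\log\log n)^{1-1/b}$,
\[
\frac{M_n}{D^a\lambda^{ab}}\pto1\quad\text{if }\lambda\gg\lambda_0,
\qquad\qquad
\frac{M_n}{D^{ab}}\pto\sup_\Lambda f_a\quad\text{if }\lambda\ll\lambda_0 .
\]
\end{theorem}

The two special cases form \cite[Theorem~4]{AGSW}, and the transition between them is treated in \cite[Section~6]{AGSW}.

\subsection{Background and discussion}
Concentration of extension counts was studied by Spencer \cite{Sp} and by \v{S}ileikis and Warnke \cite{SW}. Limit laws for maximum extension counts were obtained by Isaev, Rodionov, Zhang and Zhukovskii \cite{IRZZ} and by Vakhrushev and Zhukovskii \cite{VZ}, who compare the count with its conditional expectation given the degree or the codegrees of the roots.

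The closest work is \cite{AGSW} itself, which contains the only earlier proofs of Theorems~\ref{thm:dense} and~\ref{thm:sparse} that we know of. In the dense case we follow it in comparing $X_v$ with $d(v)^a\lambda^{e-a}$ and in conditioning on a neighborhood. There, the comparison is proved for trees of height two using Warnke's typical bounded differences inequality \cite{Wa}, with a truncation event and typical and worst-case Lipschitz bounds. It is then transferred to homomorphism counts, lifted to all heights by induction, and transferred back. Lemmas~\ref{lem:leaf} and~\ref{lem:W} below replace all of these steps. The argument of \cite{AGSW} yields a smaller error than Proposition~\ref{prop:key}. Theorem~\ref{thm:dense} does not need this, but Section~\ref{sec:sharper} shows that our method yields it too.

In the sparse case, the extremal configurations and the division of degrees into three ranges come from \cite{AGSW}. We replace the two Galton--Watson couplings and the separate tail estimates for each range by one exponential moment and one direct construction. We do not revisit the results of \cite{AGSW} for $b=1$ or for longer paths in the sparse case.

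The probabilistic devices we use are standard. Bounding an $\ell^1$-norm by a union bound over signs is familiar from the estimation of multinomial distributions. The exponential integrability of a rate function is a basic fact of large deviation theory \cite{DZ}. Splitting the vertex set to make degrees independent is folklore.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects standard facts, which are proved in Appendix~\ref{app} unless they are textbook inequalities. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}. The last two sections are not needed for it: Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}, and Section~\ref{sec:sharper} sharpens Proposition~\ref{prop:key}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotic notation}
Limits are taken as $n\to\infty$, and $n$ is assumed large. We write $a_n\ll b_n$ for $a_n=o(b_n)$, \emph{whp} for `with probability tending to one', $\pto$ for convergence in probability, and $o_p(1)$ for a random variable that tends to zero in probability. Implicit constants may depend on $T$. Logarithms are natural, and $(x)_k$ is the falling factorial.

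\subsection{Tail bounds}
We quote two inequalities. The first is \emph{Bernstein's inequality} \cite[Chapter~2]{BLM}. Let $Y$ be a sum of independent centered random variables, each at most $K$ in absolute value, with $\Var Y\le V$. Then
\begin{equation}\label{eq:bern}
\Pr(Y\ge t)\le\exp\Bigl(-\frac{t^2}{2V+2Kt/3}\Bigr)\qquad(t>0).
\end{equation}
The second, used only in Section~\ref{sec:sparse}, is the \emph{Chernoff bound} \cite[Theorem~2.1]{JLR}. Put $I(y):=y\log(y/\lambda)-y+\lambda$ for $y\ge\lambda$, and $I(y):=0$ for $y\le\lambda$. Every binomial random variable $\xi$ with mean at most $\lambda$ satisfies
\begin{equation}\label{eq:chern}
\Pr(\xi\ge y)\le\exp(-I(y)).
\end{equation}

\subsection{Maximum degree, expectation and variance}
Put $h:=s\sqrt{2\log n}$. The hypothesis $pqn\gg\log n$ gives
\begin{equation}\label{eq:scales}
1\ll s\ll h\ll s^2\le\lambda .
\end{equation}
The following two facts are well known.

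\begin{proposition}\label{prop:Delta}
If $pqn\gg\log n$, then $\Delta=\lambda+(1+o_p(1))h$. In particular, $\Delta\le2\lambda$ whp.
\end{proposition}

\begin{proposition}\label{prop:moments}
Let the root of $T$ have degree $a$. If $\lambda\gg1$, then $\mu_T=\lambda^e(1+O(1/n))$ and $\sigma_T\sim a\lambda^{e-1}s$.
\end{proposition}

\section{Trees: the dense case}\label{sec:dense}

\subsection{Proof of the main result: Theorem~\ref{thm:dense}}
The variance formula is Proposition~\ref{prop:moments}, since $s^2=\lambda q$. Take the maximum over $v$ in Proposition~\ref{prop:key}, and use Proposition~\ref{prop:Delta} and $s\ll h\ll\lambda$. This gives
\[
M_n=\Delta^a\lambda^{e-a}+o_p(1)\lambda^{e-1}h=\lambda^e+(a+o_p(1))\lambda^{e-1}h .
\]
By Proposition~\ref{prop:moments}, $\mu_T=\lambda^e+O(\lambda^{e-1})$ and $\sigma_T\sqrt{2\log n}\sim a\lambda^{e-1}h$. The theorem follows.\qed

\subsection{Proof of the key estimate: Proposition~\ref{prop:key}}
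Since $\Delta\le2\lambda$ whp and $s\gg1$, the proposition is immediate from the next two lemmas. The first is deterministic.

\begin{lemma}\label{lem:leaf}
Let the root of $T$ have degree $a$. Let $\lambda\ge1$, let $G$ be a graph on $[n]$ with maximum degree at most $2\lambda$, and define $W$ by \eqref{eq:W}. Then every vertex $v$ satisfies
\[
X_{T,v}=d(v)^a\lambda^{e-a}+O\bigl(\lambda^{e-1}+\lambda^{e-2}W\bigr),
\]
where the implicit constant depends only on $T$.
\end{lemma}

\begin{proof}
We fix $a$ and use induction on $e$. If $e=a$, then $T$ is a star centered at the root, and $X_{T,v}=(d(v))_a=d(v)^a+O(\lambda^{a-1})$.

If $e>a$, then $T$ has a leaf whose parent $y$ is not the root. Delete this leaf to obtain a tree $T'$, still with root degree $a$. A $T'$-extension $\phi$ of $v$ occupies $e$ vertices, so the number of ways to add the leaf back lies between $d(\phi(y))-e$ and $d(\phi(y))$. Summing over all such $\phi$, we get
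\[
|X_{T,v}-\lambda X_{T',v}|\le\sum_\phi\bigl(|d(\phi(y))-\lambda|+e\bigr)\le(2\lambda)^{e-2}W+e(2\lambda)^{e-1}.
\]
For the second inequality, choose the images of the $e-1$ non-root vertices of $T'$ in turn, parents before children. Each image lies in the neighborhood of an earlier one. So there are at most $2\lambda$ choices at each step, and the weights $|d(u)-\lambda|$ of the choices $u$ for $\phi(y)$ sum to at most $W$. The induction hypothesis for $T'$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:W}
If $pqn\gg\log n$, then whp $W\le9\lambda s$ in $\Gnp$.
\end{lemma}

\begin{proof}
Fix a vertex $w$ and condition on $N(w)=S$, where $|S|\le2\lambda$. The edge indicators $\xi_{uz}$ of the pairs $uz$ avoiding $w$ remain independent, with mean $p$. For $u\in S$ we have
\[
d(u)-\lambda=Y_u+1-2p,\qquad\text{where}\quad Y_u:=\sum_{z\ne u,w}(\xi_{uz}-p).
\]
Choose signs $\tau_u\in\{-1,1\}$ for $u\in S$, and put $\tau_u:=0$ for $u\notin S$. Then
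\begin{equation}\label{eq:signed}
\sum_{u\in S}\tau_uY_u=\sum_{\{u,z\}\subseteq[n]\setminus\{w\}}(\tau_u+\tau_z)(\xi_{uz}-p).
\end{equation}
The terms on the right are independent, centered and at most $2$ in absolute value. At most $2\lambda n$ of them are nonzero, so the variance is at most $2\lambda n\cdot4pq=8\lambda s^2$. By \eqref{eq:bern}, the sum exceeds $8\lambda s$ with probability at most
\[
\exp\Bigl(-\frac{64\lambda^2s^2}{16\lambda s^2+32\lambda s/3}\Bigr)\le\exp(-3\lambda).
\]
For one of the $2^{|S|}\le4^\lambda$ choices of signs, \eqref{eq:signed} equals $\sum_{u\in S}|Y_u|$. Hence, except with probability $4^\lambda\exp(-3\lambda)\le\exp(-\lambda)\ll1/n$,
\[
\sum_{u\in S}|d(u)-\lambda|\le8\lambda s+|S|\le9\lambda s .
\]
Since $\Delta\le2\lambda$ whp, a union bound over $w$ completes the proof.
\end{proof}

\section{Spherically symmetric trees: the sparse case}\label{sec:sparse}

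In this section we prove Theorem~\ref{thm:sparse}, with the notation of Section~\ref{ss:sparse}. We have $\lambda\ll D\ll\log n$ and $\log(D/\lambda)\sim\ell$. Since $x\log x$ is bounded on $(0,2]$, it follows that
\begin{equation}\label{eq:IxD}
I(xD)=x\log n+o(\log n)\qquad\text{uniformly for }x\in[0,2].
\end{equation}
On $\Lambda$ we have $f_m\le1$. Evaluating $F$ at $(1)$ and at $(0,1/a,\dots,1/a)$ therefore gives
\begin{equation}\label{eq:alpha}
\max\{A^a,\ a!\,a^{-ab}B^a\}\le\alpha_n\le(A+B)^a .
\end{equation}
In particular $\alpha_n=\Theta((A+B)^a)$. Moreover $\alpha_n\sim A^a$ if $A\gg B$, and $\alpha_n\sim B^a\sup_\Lambda f_a$ if $A\ll B$.

This reduces the two special cases of the theorem to the general one. Indeed,
\[
A/B=(\lambda/\lambda_0)^b(\ell/\log\log n)^{b-1}.
\]
If $\lambda\ll\lambda_0$, this tends to $0$ because $\ell\le\log\log n$. If $\lambda\gg\lambda_0$, it tends to infinity, because either $\ell\ge(\log\log n)/(2b)$, or $\lambda^b\ge(\log n)^{b-1/2}\gg D^{b-1}$.

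It remains to show, for each fixed $\eps\in(0,1/2)$, that whp $M_n=(1+O(\eps))\alpha_n$, with an implicit constant depending only on $a$ and $b$.

\subsection{The degrees within a neighborhood}
For $u\in N(v)$, let $d_v(u)$ be the number of neighbors of $u$ outside $N(v)\cup\{v\}$.

\begin{lemma}\label{lem:cost}
Whp $\Delta\le2D$, and every vertex $v$ satisfies
\[
Q_v:=I(d(v))+\sum_{u\in N(v)}I(d_v(u))\le(1+\eps)\log n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chern} and \eqref{eq:IxD}, $\Pr(d(v)\ge2D)\le n^{-2+o(1)}$, so whp $\Delta\le2D$. Put $\theta:=1/(1+\eps/2)$. For a binomial $\xi$ with mean at most $\lambda$, the bound \eqref{eq:chern} says that $\Pr(I(\xi)\ge t)\le\exp(-t)$ for all $t\ge0$. Hence $\E\exp(\theta I(\xi))\le1/(1-\theta)$. Given $N(v)$, the $d_v(u)$ are independent binomials with mean at most $\lambda$. Thus
\[
\E\bigl[\mathbf 1_{\{d(v)\le2D\}}\exp(\theta Q_v)\bigr]\le(1-\theta)^{-2D-1}=n^{o(1)}.
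\]
As $\theta(1+\eps)>1$, Markov's inequality and a union bound over $v$ give the claim.
\end{proof}

\subsection{Proof of the upper bound of Theorem~\ref{thm:sparse}}
Whp no edge lies in two triangles, since $n^4p^5\to0$. Assume this and the conclusion of Lemma~\ref{lem:cost}, and fix $v$. For $u\in N(v)$ put $y_u:=\max\{d_v(u),\lambda\}$. Then $I(y_u)=I(d_v(u))$ and $d(u)\le d_v(u)+2\le(1+2/\lambda)y_u$, so
\begin{equation}\label{eq:Xy}
X_v\le(1+o(1))\sum_{\text{distinct }u_1,\dots,u_a\in N(v)}\ \prod_{j=1}^a y_{u_j}^b .
\end{equation}

The function $(t\log t-t+1)/(t+t\log t)$ is positive and continuous on $[1+\eps,\infty)$ and tends to $1$. So there is $c=c(\eps)\in(0,1]$ with $I(y)\ge cy(1+\log(y/\lambda))$ for all $y\ge(1+\eps)\lambda$. Put $\eta:=c\eps/3$, and call $u\in N(v)$ \emph{large} if $y_u>\eta D$. Write $d(v)=x_0D$, and let $x_1D,\dots,x_kD$ be the values $y_u$ of the large neighbors. By \eqref{eq:IxD} and Lemma~\ref{lem:cost} we have $k\le4/\eta$, and then
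\begin{equation}\label{eq:budget}
x_0+x_1+\dots+x_k\le1+2\eps .
\end{equation}

Since $b\ge2$, the function $y^{b-1}/(1+\log(y/\lambda))$ is increasing for $y\ge\lambda$. So for $(1+\eps)\lambda\le y\le\eta D$ we have
\[
\frac{y^b}{I(y)}\le\frac{(\eta D)^{b-1}}{c(1+\log(\eta D/\lambda))}\sim\frac{\eta^{b-1}}{c}\cdot\frac{B}{\log n},
\]
and hence $y^b\le\eps BI(y)/(2\log n)$. As $Q_v\le2\log n$, the sum $R$ of $y_u^b$ over the neighbors that are not large satisfies
\[
R\le(1+\eps)^b\lambda^bd(v)+\eps B=x_0A+O(\eps)(A+B).
\]
Classify the tuples in \eqref{eq:Xy} by the number $m$ of large entries. The sum is then at most
\[
\sum_{m=0}^a\binom am R^{a-m}B^mf_m(\xx)\le F(\xx)+O(\eps)(A+B)^a .
\]
By \eqref{eq:budget}, $\xx/(1+2\eps)\in\Lambda$, and so $F(\xx)\le(1+2\eps)^{ab}\alpha_n$. With \eqref{eq:alpha}, this gives $X_v\le(1+O(\eps))\alpha_n$, uniformly in $v$.\qed

\subsection{Proof of the lower bound of Theorem~\ref{thm:sparse}}
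By passing to subsequences, we may assume that $A/(A+B)$ converges. Then $F/(A+B)^a$ converges uniformly on $\Lambda$. By \eqref{eq:alpha} and continuity, there is a fixed $\xx=(x_0,\dots,x_k)$, with positive entries and sum less than $1$, such that $F(\xx)\ge(1-\eps)\alpha_n$ for all large $n$. We also note that for fixed $x>0$ and $N=\Theta(n)$, taking $j:=\lceil xD\rceil$,
\begin{equation}\label{eq:point}
\Pr(\Bin(N,p)\ge xD)\ge(Np/j)^jq^N=n^{-x+o(1)} .
\end{equation}

Take disjoint vertex sets $U,V_0,\dots,V_k$, each of size $\lfloor\eps n/(k+2)\rfloor$, and let $Z$ be the set of remaining vertices. First expose the edges meeting $Z$. Call a vertex of $V_0$ \emph{good} if it has at least $(1-2\eps)\lambda$ neighbors in $Z$. For $i\ge1$, call a vertex of $V_i$ \emph{good} if it has at least $x_iD$ neighbors in $Z$. Vertices are good independently, with probability $1-o(1)$ in $V_0$ and, by \eqref{eq:point}, at least $n^{-x_i+o(1)}$ in $V_i$. By Chebyshev's inequality, whp $V_0$ contains $\Theta(n)$ good vertices and each other $V_i$ contains at least $n^{1-x_i+o(1)}$. Condition on such an outcome.

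Now expose the edges from $U$ to the sets $V_i$. Call $v\in U$ \emph{successful} if it has at least $x_0D$ good neighbors in $V_0$ and a good neighbor in each of $V_1,\dots,V_k$. By \eqref{eq:point} and $p\ge1/n$, the vertices of $U$ are successful independently with probability at least $n^{-(x_0+\dots+x_k)+o(1)}\gg1/n$. So whp some $v$ is successful.

Fix one good neighbor of $v$ in each of $V_1,\dots,V_k$. Map $m$ children of the root to distinct ones among these, and the other $a-m$ children to distinct good neighbors in $V_0$. Then map the leaves into $Z$ one at a time. Injectivity excludes only $O(1)$ choices at each step. Summing over $m$ gives
\[
X_v\ge(1-o(1))(1-2\eps)^{ab}F(\xx)\ge(1-O(\eps))\alpha_n ,
\]
which completes the proof of Theorem~\ref{thm:sparse}.\qed

\section{A sharper estimate and minimum counts}\label{sec:sharper}

Keeping track of cancellation in the argument of Section~\ref{sec:dense} recovers \cite[Proposition~2]{AGSW}, where it is assumed that $pqn\ge C_0\log n$ with $C_0>1$.

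\begin{proposition}\label{prop:sharp}
Let the root of $T$ have degree $a$, and fix $c>0$. There is a constant $C=C(T,c)$ such that, if $pn\ge c\log n$, then whp
\[
\max_{v\in[n]}\bigl|X_v-d(v)^a\lambda^{e-a}\bigr|\le C\lambda^{e-1}\sqrt{\log n}.
\]
\end{proposition}

\begin{proof}
Implicit constants may now depend on $c$. By \eqref{eq:bern}, whp $|d(u)-\lambda|=O(\sqrt{\lambda\log n})=O(\lambda)$ for all $u$. For $|S|=O(\lambda)$, the sum \eqref{eq:signed} has variance $O(\lambda^2)$. We apply \eqref{eq:bern} to it twice, with a large constant $L$: for the two constant sign vectors with $t=L\lambda\sqrt{\log n}$, and for all $2^{|S|}$ sign vectors with $t=L\lambda^{3/2}$. The exponents are $\Omega(L^2\log n)$ and $\Omega(L^2\lambda)$, respectively. So whp every vertex $w$ satisfies
\[
\sum_{u\in N(w)}(d(u)-\lambda)=O(\lambda\sqrt{\log n}),\qquad
\sum_{u\in N(w)}|d(u)-\lambda|=O(\lambda^{3/2}).
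\]
Together with the bound on individual degrees, the second estimate gives $\sum_{u\in N(w)}(d(u)-\lambda)^2=O(\lambda^2\sqrt{\log n})$. Taylor expansion now yields
\begin{equation}\label{eq:power}
\sum_{u\in N(w)}\bigl(d(u)^b-\lambda^b\bigr)=O(\lambda^b\sqrt{\log n})\qquad(1\le b\le e).
\end{equation}

We use induction on $e$, with the same base case as in Lemma~\ref{lem:leaf}. For $e>a$, let $y$ be the parent of a deepest vertex, and obtain $T'$ by deleting all $b$ children of $y$. A $T'$-extension $\phi$ of $v$ can be completed in $d(\phi(y))^b+O(\lambda^{b-1})$ ways, so
\[
X_{T,v}-\lambda^bX_{T',v}=\sum_\phi\bigl(d(\phi(y))^b-\lambda^b\bigr)+O(\lambda^{e-1}).
\]
As $y$ is a leaf of $T'$, we can choose $\phi(y)$ last. There are $O(\lambda^{e-b-1})$ choices for the other images, and $\phi(y)$ then ranges over a neighborhood with at most $e$ vertices removed. By \eqref{eq:power} the right-hand side is $O(\lambda^{e-1}\sqrt{\log n})$, which completes the induction.
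\end{proof}

\begin{remark}
Suppose that $pqn\gg\log n$. Applied to the complement of $\Gnp$, Proposition~\ref{prop:Delta} shows that the minimum degree is $\lambda-(1+o_p(1))h$. The proof of Theorem~\ref{thm:dense} then gives $(\mu_T-\min_vX_v)/(\sigma_T\sqrt{2\log n})\pto1$, as in \cite[Section~7]{AGSW}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGSW} P.~Ara\'ujo, S.~Griffiths, M.~\v{S}ileikis and L.~Warnke, \emph{Extreme local statistics in random graphs: maximum tree extension counts}, arXiv:2310.11661 (2023; revised 2026).

\bibitem{B80} B.~Bollob\'as, \emph{The distribution of the maximum degree of a random graph}, Discrete Math. 32 (1980), 201--203.

\bibitem{Bol} B.~Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

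\bibitem{IRZZ} M.~Isaev, I.~Rodionov, R.-R.~Zhang and M.~Zhukovskii, \emph{Extremal independence in discrete random systems}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024).

\bibitem{Iv} G.~I.~Ivchenko, \emph{On the asymptotic behavior of degrees of vertices in a random graph}, Theory Probab. Appl. 18 (1973), 188--195.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{SW} M.~\v{S}ileikis and L.~Warnke, \emph{Counting extensions revisited}, Random Structures Algorithms 61 (2022), 3--30.

\bibitem{Sp} J.~Spencer, \emph{Counting extensions}, J. Combin. Theory Ser. A 55 (1990), 247--255.

\bibitem{VZ} S.~Vakhrushev and M.~Zhukovskii, \emph{Maximum number of symmetric extensions in the random graph}, arXiv:2306.06243 (2023).

\bibitem{Wa} L.~Warnke, \emph{On the method of typical bounded differences}, Combin. Probab. Comput. 25 (2016), 269--299.

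\end{thebibliography}

\appendix

\section{Proofs of the standard facts}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:Delta}]
Fix $\eps\in(0,1)$. By \eqref{eq:bern} and $h\ll s^2$, a given degree exceeds $\lambda+(1+\eps)h$ with probability at most $n^{-(1+\eps)^2+o(1)}\ll1/n$. This gives the upper bound.

For the lower bound, put $\beta:=1-\eps$, $m:=\lceil n/\log n\rceil$ and $N:=n-m$. We claim that
\begin{equation}\label{eq:lowertail}
\Pr\bigl(\Bin(N,p)\ge Np+\beta h\bigr)\ge n^{-\beta^2+o(1)}\gg1/m .
\end{equation}
The numbers of neighbors that the vertices of $[m]$ have outside $[m]$ are independent $\Bin(N,p)$ variables. So by \eqref{eq:lowertail}, whp one of them is at least $Np+\beta h$. The degrees inside $[m]$ have variance $o(s^2)$, so by \eqref{eq:bern} and a union bound, whp all of them exceed $(m-1)p-\eps h$. Hence whp $\Delta\ge\lambda-1+(1-2\eps)h$, as required.

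To prove \eqref{eq:lowertail}, let $\pi_k:=\Pr(\Bin(N,p)=k)$, and let $k_0:=\lfloor(N+1)p\rfloor$ be the mode. By Chebyshev's inequality, at most $4s+1$ values carry mass at least $3/4$, so $\pi_{k_0}\ge1/(6s)$. Put $J:=\lceil\beta h+2s\rceil$, so that $J\sim\beta h\ll Npq$. For $k=k_0+j$ with $1\le j\le J$ we have
\[
\frac{\pi_k}{\pi_{k-1}}=1-\frac{k-(N+1)p}{kq}\ge1-\frac{j}{Npq}.
\]
Multiplying these ratios shows that each such $\pi_k$ is at least
\[
\frac1{6s}\exp\Bigl(-(1+o(1))\frac{J^2}{2s^2}\Bigr)=\frac{n^{-\beta^2+o(1)}}{s}.
\]
At least $s$ of these values of $k$ are $Np+\beta h$ or more, which proves \eqref{eq:lowertail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
This is the usual count of overlapping pairs, as in \cite{AGSW}. In $K_n$ the vertex $v$ has $(n-1)_e$ extensions, so $\mu_T=(n-1)_ep^e=\lambda^e(1+O(1/n))$. An ordered pair of extensions sharing $k$ edges contributes $p^{2e-k}(1-p^k)\le kqp^{2e-k}$ to the variance.

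Suppose that $k\ge1$ and that the shared edges cover $r$ vertices other than $v$. These edges form a forest, so $r\ge k$. There are $O(n^{2e-r})$ such pairs, and they contribute $O(\lambda^{2e-r}q)$. Thus all pairs with $r\ge2$ contribute $O(\lambda^{2e-2}q)$.

If $r=1$, then the two extensions share a single edge, and it contains $v$. Each of them can use any of the $a$ root edges of $T$ for it, so there are $(1+o(1))a^2n^{2e-1}$ such pairs. Each contributes $p^{2e-1}q$. Hence $\sigma_T^2\sim a^2\lambda^{2e-1}q=a^2\lambda^{2e-2}s^2$.
\end{proof}

\end{document}
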